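\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the factorisation problem for Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Riesz and Horowitz, every function in the Hardy space $H^1$ or the Bergman space $A^1$ of the disc is a product of two functions in $H^2$ or $A^2$, respectively. We show that the corresponding statement is false for the Fock spaces of one complex variable, for every choice of exponents. For a generic function, the factors must exceed the expected growth by a positive power of $|z|$, and a fixed power is always enough. We deduce that Horowitz's theorem also fails for Bergman spaces with exponential weights.
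\end{abstract}

\maketitle

\section{Introduction}

The Fock spaces are the counterparts in the plane of the Bergman spaces of the unit disc $\D$. When $\alpha>0$ and $0<p\le\infty$, the space $F^p_\alpha$ consists of the entire functions $f$ with
\[\norm{f}_{F^p_\alpha}:=\norm{f(z)e^{-\alpha|z|^2/2}}_{L^p(\C)}<\infty.\]
We refer to \cite{Zhu12} for the general theory. Given two spaces of functions $Y_1$ and $Y_2$, we write $Y_1\cdot Y_2:=\{gh\colon g\in Y_1,\ h\in Y_2\}$. If $1/p=1/p_1+1/p_2$, then H\"older's inequality gives $F^{p_1}_\alpha\cdot F^{p_2}_\beta\subset F^p_{\alpha+\beta}$. The \emph{factorisation problem} concerns the reverse inclusion.

\begin{question}\label{q:main}
Let $\alpha,\beta>0$ and $1/p=1/p_1+1/p_2$. Is $F^p_{\alpha+\beta}=F^{p_1}_\alpha\cdot F^{p_2}_\beta$? In particular, is $F^1_{2\alpha}=F^2_\alpha\cdot F^2_\alpha$?
\end{question}

In the Hardy spaces of the disc, the identity $H^p=H^{p_1}\cdot H^{p_2}$ follows from F.~Riesz's theorem on division by Blaschke products. Horowitz proved the same identity for Bergman spaces in \cite{Hor77}, by distributing the zeros at random between the factors. His theorem has since been extended to large classes of weights which do not decay too fast at the boundary \cite{KR19,PR14}. In the unit ball of $\C^n$, $n\ge2$, factorisation fails in both Hardy and Bergman spaces \cite{Gow83}, but there a zero set need not split into pieces. In one variable the zeros can be shared out freely, and Question \ref{q:main} has, to our knowledge, remained open. We answer it in the negative.

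\subsection{Connection to Hankel forms and to the splitting of entire functions}
Two kinds of known results come close to a positive answer. First, every $f\in F^1_{\alpha+\beta}$ has a \emph{weak factorisation} in the sense of \cite{CRW76}:
\[f=\sum_{j=1}^\infty g_jh_j,\qquad \sum_{j=1}^\infty\norm{g_j}_{F^2_\alpha}\norm{h_j}_{F^2_\beta}\le C\norm{f}_{F^1_{\alpha+\beta}}.\]
This follows from the atomic decomposition of Janson, Peetre and Rochberg, and it is dual to their description of the bounded Hankel forms; see \cite{JPR87} and \cite[Chapter 2]{Zhu12}. Consequently, no linear duality argument can disprove the identity $F^1_{2\alpha}=F^2_\alpha\cdot F^2_\alpha$.

Secondly, a single product can be obtained if one gives up a little growth. Azarin showed that an entire function $f$ of order $\rho$ and finite type has a factor $g$ with $\log|g|=\theta\log|f|+o(|z|^\rho)$ outside a small set, for any given $0<\theta<1$ \cite{Aza73}. Splittings with an error $O(\log|z|)$ underlie Yulmukhametov's solution of the Ehrenpreis factorisation problem on the line \cite{Yul99}. Question \ref{q:main} asks, in effect, whether the logarithmic error can be removed at the points where $f$ is large relative to the weight.

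\subsection{The mathematical setting}
Let $\Omega\subset\C$ be a domain, $\varphi\colon\Omega\to\R$ a continuous function and $0<p\le\infty$. We denote by $A^p_\varphi(\Omega)$ the space of holomorphic functions on $\Omega$ with
\[\norm{f}_{A^p_\varphi}:=\norm{fe^{-\varphi}}_{L^p(\Omega)}<\infty.\]
To measure by how much factorisation fails, we use the spaces
\[G^s_\alpha:=\Big\{g\text{ entire}\colon \norm{g}_{G^s_\alpha}:=\sup_{z\in\C}|g(z)|(1+|z|)^{-s}e^{-\alpha|z|^2/2}<\infty\Big\},\qquad s\ge0.\]
Both $F^p_\alpha$ and $G^s_\alpha$ are of the form $A^p_\varphi(\C)$, and $F^p_\alpha\subset F^\infty_\alpha=G^0_\alpha\subset G^s_\alpha$ for all $p$ and $s$.

We will also treat weights which look Gaussian on small discs near the boundary of $\Omega$, in the following sense.

\begin{assumption}\label{a:peaks}
There exist maps $T_n(z)=a_n+\rho_nz$ with $a_n\in\Omega$ and $\rho_n>0$, holomorphic functions $E_n$ on $\Omega$, a positive definite real quadratic form $B$ on $\C$ and constants $b,c,C>0$ such that the functions $P_n:=(|E_n|e^{-\varphi})\circ T_n$ have the following properties.
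\begin{enumerate}
\item[(i)] If $K\subset\C$ and $K'\subset\Omega$ are compact, then $T_n(K)\subset\Omega\setminus K'$ for all large $n$.
\item[(ii)] $P_n\to e^{-B}$ locally uniformly in $\C$.
\item[(iii)] $P_n(z)\le Ce^{-c|z|^b}$ for all $z\in T_n^{-1}(\Omega)$.
\end{enumerate}
\end{assumption}

The assumption holds for $\varphi(z)=a|z|^m$ on $\C$ and for $\varphi(z)=a(1-|z|^2)^{-\gamma}$ on $\D$, whenever $a,m,\gamma>0$; see Examples \ref{ex:plane}--\ref{ex:disc}.

\subsection{Overall strategy}
Suppose that $\alpha=\theta$ and $\beta=1-\theta$. We construct a polynomial $F$ for which $|F(z)|e^{-|z|^2/2}$ has peaks of comparable height near $2q$ points $z_0,\dots,z_{2q-1}$ of modulus about $R$. The points are the vertices of two interlaced regular $q$-gons whose radii differ slightly. If $F=gh$ is an efficient factorisation, then $\log|g(z)|-\theta|z|^2/2$ must be nearly constant on these points.

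We test this with the alternating sum $\Lambda u:=\sum_k(-1)^ku(z_k)$. When $q\ge3$, the functional $\Lambda$ does not see the exponential factor in the Hadamard product of $g$. We place the zeros of $F$ so that $q$ of them contribute $-\log R+O(1)$ each, while the contribution of all the others is negligible. Thus $\Lambda\log|g|$ is close to an integer multiple of $\log R$. The weight, on the other hand, contributes $q\theta\log R$, and the two terms cannot cancel unless $q\theta\in\Z$.

In the positive direction, we first allow each zero to be shared fractionally between the factors. We then round the shares to integers, one dyadic scale at a time, by passing to extreme points of suitable polytopes.

\subsection{Main results}
For $0<\theta<1$ we set
\begin{equation}\label{e:s0}
s_0(\theta):=\max_{q\in\N,\ q\ge3}\frac{\dist(q\theta,\Z)}{2q}.
\end{equation}
Since $3\theta$ and $4\theta$ are not both integers, $s_0(\theta)>0$. For instance, $s_0(1/2)=1/12$.

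\begin{theorem}\label{t:main}
Let $\alpha,\beta>0$, $0<p<\infty$ and $0\le s<s_0(\alpha/(\alpha+\beta))$. Then the functions in $F^p_{\alpha+\beta}$ that belong to $G^s_\alpha\cdot G^s_\beta$ form a meagre subset of $F^p_{\alpha+\beta}$.
\end{theorem}

The proof is given in \S\ref{s:main}. By Baire's theorem and the inclusions $F^p_\alpha\subset F^\infty_\alpha$, Theorem \ref{t:main} settles Question \ref{q:main}, and no relation between the exponents is needed.

\begin{corollary}\label{c:main}
For all $\alpha,\beta>0$ and all $p,p_1,p_2\in(0,\infty]$ there exists $f\in F^p_{\alpha+\beta}$ with $f\notin F^{p_1}_\alpha\cdot F^{p_2}_\beta$.
\end{corollary}

The second result shows that a power of $|z|$ is the true order of the loss. Fix a smooth radial function $\chi\ge0$ with support in $\overline{\D}$ and integral one, and denote the local geometric mean of an entire function $f$ by $Mf:=\exp(\chi*\log|f|)$.

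\begin{theorem}\label{t:split}
There exists a constant $A$, depending only on $\chi$, such that for every $0<\theta<1$, every entire function $f$ is a product of entire functions $g$ and $h$ with
\[|g(z)|\le(2+|z|)^A\,Mf(z)^{\theta},\qquad |h(z)|\le(2+|z|)^A\,Mf(z)^{1-\theta}\qquad\text{for all }z\in\C.\]
In particular, $F^\infty_{\alpha+\beta}\subset G^A_\alpha\cdot G^A_\beta$ for all $\alpha,\beta>0$.
\end{theorem}

Theorem \ref{t:split} is of the same type as the splitting results in \cite{Yul99}. Combined with the Paley--Wiener theorem, it recovers the identity $C_c^\infty(\R)=C_c^\infty(\R)*C_c^\infty(\R)$ proved there. We give a short proof in \S\ref{s:split}, with no hypothesis on the growth or the zeros of $f$. We do not know the infimum of those $s$ for which $F^\infty_{2\alpha}\subset G^s_\alpha\cdot G^s_\alpha$; by the two theorems it lies in $[1/12,A]$.

The third result, proved in \S\ref{s:weights}, carries the negative answer over to other weights.

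\begin{theorem}\label{t:weights}
Suppose Assumption \ref{a:peaks} holds. Let $0<\theta<1$, $0<p<\infty$ and $1/p=1/p_1+1/p_2$, where $p_1,p_2\in(0,\infty]$. Then $A^{p_1}_{\theta\varphi}(\Omega)\cdot A^{p_2}_{(1-\theta)\varphi}(\Omega)$ is meagre in $A^p_\varphi(\Omega)$.
\end{theorem}

Write $A^p(v)$ for the space of holomorphic functions in $L^p(v\,dx\,dy)$. Choosing $\varphi=-p^{-1}\log v$ and $\theta=p/p_1$, we obtain the following.

\begin{corollary}\label{c:weights}
Let $v(z)=\exp(-a(1-|z|^2)^{-\gamma})$ on $\D$ or $v(z)=\exp(-a|z|^m)$ on $\C$, where $a,\gamma,m>0$. Then $A^{p_1}(v)\cdot A^{p_2}(v)\subsetneq A^p(v)$ whenever $0<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$.
\end{corollary}

\section{Preliminaries}

We write $X\asymp Y$ if $X/Y$ is bounded above and below by positive constants. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Weighted spaces of holomorphic functions}
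By the subharmonicity of $|f|^p$, the quantity $\norm{f}_{A^p_\varphi}$ controls $|f|$ on compact subsets of $\Omega$. Thus $A^p_\varphi(\Omega)$ is a complete metric space, with the metric $\norm{f-g}^p_{A^p_\varphi}$ when $p<1$, and its bounded sets are normal families.

\begin{lemma}\label{l:closed}
Let $Y_i=A^{p_i}_{\varphi_i}(\Omega)$, $i=1,2$. For every $L\in\N$, the set
\[\mathcal K_L(Y_1,Y_2):=\{gh\colon\norm{g}_{Y_1}\le L,\ \norm{h}_{Y_2}\le1\}\]
is closed under locally uniform convergence. Consequently, if $X=A^p_\varphi(\Omega)$ and each $\mathcal K_L(Y_1,Y_2)\cap X$ has empty interior in $X$, then $(Y_1\cdot Y_2)\cap X$ is meagre in $X$.
\end{lemma}

\begin{proof}
By Montel's theorem and Fatou's lemma, the closed balls of $Y_1$ and $Y_2$ are compact for locally uniform convergence. This gives the first claim. The second follows since $Y_1\cdot Y_2$ is the union of the sets $\mathcal K_L(Y_1,Y_2)$.
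\end{proof}

We use two standard facts on Fock spaces \cite[Chapter 2]{Zhu12}. The polynomials are dense in $F^p_\alpha$ when $0<p<\infty$, and
\begin{equation}\label{e:pointwise}
\norm{f}_{F^\infty_\alpha}\le C_{p,\alpha}\norm{f}_{F^p_\alpha}.
\end{equation}
We also need a special case of Hadamard's theorem: an entire function of order at most two with finitely many zeros is a polynomial times $e^P$, where $P$ is a polynomial of degree at most two.

\subsection{Extreme points of sections of a cube}
A coordinate $x_i$ of a point $x\in[0,1]^I$ is called \emph{fractional} if $0<x_i<1$.

\begin{lemma}\label{l:extreme}
Let $I$ be finite and let $K\subset[0,1]^I$ be the non-empty set of solutions of $k$ affine equations. Then $K$ contains a point with at most $k$ fractional coordinates.
\end{lemma}

\begin{proof}
Let $x$ be an extreme point of the compact convex set $K$. If $x$ had more than $k$ fractional coordinates, the homogeneous equations would have a solution $y\ne0$ supported on them. Then $x\pm\epsilon y\in K$ for small $\epsilon>0$, a contradiction.
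\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:main}

After a dilation we may assume that $\alpha=\theta$ and $\beta=1-\theta$. We deduce the theorem from the following statement on polynomials.

\begin{proposition}\label{p:key}
Let $0<\theta<1$ and $\eta>0$, and let $f_0\ne0$ be a polynomial. For all large $R$ there exists a polynomial $F_R$ such that the following hold.
\begin{enumerate}
\item[(i)] $F_R\to f_0$ in $F^p_1$ as $R\to\infty$, for every $0<p<\infty$.
\item[(ii)] If $s\ge0$ and $F_R=gh$ with $g\in G^s_\theta$ and $h\in G^s_{1-\theta}$, then
\[\norm{g}_{G^s_\theta}\norm{h}_{G^s_{1-\theta}}\ge cR^{2s_0(\theta)-2s-\eta},\]
where $c>0$ does not depend on $R$, $g$ or $h$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\mathcal K_L(G^s_\theta,G^s_{1-\theta})\cap F^p_1$ has non-empty interior in $F^p_1$. The interior then contains a polynomial $f_0\neq0$. Choose $0<\eta<2s_0(\theta)-2s$. By (i), $F_R\in\mathcal K_L(G^s_\theta,G^s_{1-\theta})$ for all large $R$, which contradicts (ii). Lemma \ref{l:closed} completes the proof.
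\end{proof}

The rest of the section is devoted to Proposition \ref{p:key}. We fix $q\ge3$ which attains the maximum in \eqref{e:s0}. Constants may depend on $q$, $\theta$, $\eta$, $s$ and $f_0$, and all asymptotic notation refers to $R\to\infty$.

\subsection{The construction}
The function $t^2/(2\log(1+t^{2q}))$ tends to infinity as $t\to0^+$ and as $t\to\infty$. Let $\kappa>0$ be its minimum and let $t_0>0$ be a point where the minimum is attained. Set
\[S(\zeta):=\kappa\log^+|1+\zeta^{2q}|-\frac{|\zeta|^2}2,\qquad \zeta_k:=t_0e^{i\pi k/q},\qquad Z:=\{0,\zeta_0,\dots,\zeta_{2q-1}\},\]
and denote $W:=t_0^q$.

\begin{lemma}\label{l:phase}
The function $S$ vanishes on $Z$, and $S(\zeta)\le-c\dist(\zeta,Z)^2$ for all $\zeta\in\C$. Furthermore,
\begin{equation}\label{e:critical}
\frac{2\kappa W}{1+W^2}=\frac{t_0^2}{qW}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge0$ we have $S(t)\le0$, with equality at $0$ and $t_0$, and
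\[S'(t)=t\,(2q\kappa\,y(t)-1),\qquad y(t):=\frac{t^{2q-2}}{1+t^{2q}}.\]
The equation $S'(t_0)=0$ is \eqref{e:critical}. Since $y'(t)$ has the sign of $q-1-t^{2q}$, the function $S$ has at most two critical points on $(0,\infty)$, and if it has two, then $y'<0$ at the larger one. Every positive zero of $S$ is a critical point, and by Rolle's theorem there is a smaller one. Hence $t_0$ is the only positive zero of $S$, and $S''(t_0)<0$.

Next, $|1+t^{2q}e^{2iq\vartheta}|^2=(1+t^{2q})^2-4t^{2q}\sin^2(q\vartheta)$, so that
\[S(te^{i\vartheta})\le\max\Big\{S(t)-\frac{2\kappa t^{2q}\sin^2(q\vartheta)}{(1+t^{2q})^2},\ -\frac{t^2}2\Big\}.\]
Thus $S<0$ outside $Z$, and the claimed bound holds near each $\zeta_k$. It also holds near $0$ and near infinity, where $S(\zeta)/|\zeta|^2\to-1/2$. On the remaining compact set it follows from the continuity of $S$.
\end{proof}

Let $d$ be the degree of $f_0$. For large $R$ we define
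\[\tau:=\frac{qW\log R}{2t_0^2R^2},\qquad N:=\Big\lfloor\kappa R^2-\frac{d+\eta-1/2}{\log(1+W^2)}\log R\Big\rfloor,\qquad \omega(z):=\Big(\frac zR\Big)^q+\tau\]
and
\begin{equation}\label{e:FR}
F_R(z):=f_0(z)\Big(1-\frac{\omega(z)}{W+1/R}\Big)\big(1+\omega(z)^2\big)^N.
\end{equation}
The factors of $F_R$ will be tested at the points
\[z_k:=R\big(W-(-1)^k\tau\big)^{1/q}e^{i\pi k/q},\qquad k=0,\dots,2q-1.\]
The $z_k$ with $k$ even are the $q$ solutions of $\omega(z)=W$, and those with $k$ odd are the $q$ solutions of $\omega(z)=-W$. By Taylor's formula,
\begin{equation}\label{e:points}
z_k=R\zeta_k+o(1),\qquad |z_k|^2=R^2t_0^2-(-1)^k\log R+o(1).
\end{equation}

\subsection{The size of $F_R$}
We denote $\Delta(z):=\dist(z,RZ)$. By Lemma \ref{l:phase},
\begin{equation}\label{e:decay}
R^2S(z/R)\le-c\Delta(z)^2.
\end{equation}

\begin{lemma}\label{l:size}
For large $R$ the following statements hold.
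\begin{enumerate}
\item[(a)] If $|z|\le\sqrt R$, then $F_R(z)=(1+o(1))f_0(z)$, uniformly in $z$.
\item[(b)] If $|z-R\zeta_k|\le\sqrt R$, then $|F_R(z)|e^{-|z|^2/2}\le CR^{-\eta}(1+\Delta(z))e^{-c\Delta(z)^2}$.
\item[(c)] If $\Delta(z)\ge\sqrt R$, then $|F_R(z)|e^{-|z|^2/2}\le e^{-c\Delta(z)^2}$.
\item[(d)] $|F_R(z_k)|e^{-|z_k|^2/2}\ge cR^{-\eta}$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $w:=(z/R)^q$, so that $\omega=w+\tau$. If $|z|\le\sqrt R$, then
\[N|\omega|^2\le C(R^{2-q}+R^2\tau^2)\to0\]
because $q\ge3$. This proves (a).

Suppose next that $|z-R\zeta_k|\le\sqrt R$. Then $w=(-1)^kW+O(R^{-1/2})$, and therefore
\[\log|1+\omega^2|=\log|1+w^2|+(-1)^k\frac{2W\tau}{1+W^2}+O(\tau R^{-1/2}).\]
We multiply by $N$. By \eqref{e:critical} and the choice of $\tau$, we have $2\kappa R^2W\tau/(1+W^2)=\frac12\log R$. Also $\log|1+w^2|=\log(1+W^2)+O(R^{-1/2})>0$. It follows that
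\[N\log|1+\omega^2|-\frac{|z|^2}2=R^2S(z/R)+\Big(\frac{1+(-1)^k}2-d-\eta\Big)\log R+O(1).\]
Since $|f_0(z)|\asymp R^d$, we obtain
\begin{equation}\label{e:peak}
|F_R(z)|e^{-|z|^2/2}\asymp R^{-\eta}e^{R^2S(z/R)}J_k(z),
\end{equation}
where
\[J_k(z):=R^{(1+(-1)^k)/2}\,|W+1/R-\omega(z)|.\]
If $k$ is odd, then $J_k\asymp1$. If $k$ is even, then $|w-W|\le C\Delta(z)/R$ and $R\tau\to0$, so that $J_k(z)\le C(1+\Delta(z))$; moreover, $J_k(z_k)=1$. Now (b) follows from \eqref{e:decay} and \eqref{e:peak}. The function $S$ is smooth near $\zeta_k$, with $S(\zeta_k)=0$ and $\nabla S(\zeta_k)=0$. Hence \eqref{e:points} gives $R^2S(z_k/R)=o(1)$, and (d) follows as well.

Finally, let $\Delta(z)\ge\sqrt R$. The function $\lambda(w):=\log^+|1+w^2|$ is Lipschitz on $\C$, and $0<N\le\kappa R^2+C\log R$. Thus
\[N\log|1+\omega^2|\le N(\lambda(w)+C\tau)\le\kappa R^2\lambda(w)+C(1+\lambda(w))\log R.\]
Here $\lambda(w)\le C\log(2+|z|)$, and the product of the first two factors in \eqref{e:FR} has modulus at most $C(2+|z|)^{d+q}$. Since $R\le\Delta(z)^2$ and $2+|z|\le C\Delta(z)^2$, inequality \eqref{e:decay} yields
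\[\log|F_R(z)|-\frac{|z|^2}2\le-c\Delta(z)^2+C\log^2\Delta(z).\]
For large $R$ this implies (c), with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key} (i)]
By (a), the $L^p$ norm of $(F_R-f_0)e^{-|z|^2/2}$ over the disc $|z|\le\sqrt R$ tends to zero. Outside this disc, the $L^p$ norm of $f_0e^{-|z|^2/2}$ tends to zero, and so does that of $F_Re^{-|z|^2/2}$, by (b) and (c).
\end{proof}

\subsection{The factors of $F_R$}
For a function $u$ defined at the points $z_k$ we set
\[\Lambda u:=\sum_{k=0}^{2q-1}(-1)^ku(z_k).\]

\begin{lemma}\label{l:integer}
Suppose $F_R=gh$, where $g$ and $h$ are entire and $g$ has order at most two. Then there exists an integer $j\in\{0,\dots,q\}$ such that
\[\Lambda\log|g|=-j\log R+O(1),\]
where the error term is bounded independently of $g$.
\end{lemma}

\begin{proof}
By Hadamard's theorem, $g(z)=e^{P(z)}\prod_a(z-a)$, where $\deg P\le2$ and $a$ runs through some of the zeros of $F_R$, counted with multiplicity. The points $z_k$ of each parity form a regular $q$-gon centred at the origin, and $q\ge3$. Hence $\Lambda$ annihilates $1$, $z$ and $z^2$, so that $\Lambda\re P=0$.

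The polynomials $R^q(\omega-W)$ and $R^q(\omega+W)$ are monic, and their roots are the $z_k$ with $k$ even and odd, respectively. Therefore
\[\Lambda\log|\cdot-a|=\log\Big|\frac{\omega(a)-W}{\omega(a)+W}\Big|.\]
The zeros of $F_R$ come from the three factors in \eqref{e:FR}. If $\omega(a)=\pm i$, the right-hand side is exactly zero. If $a$ is one of the $d$ zeros of $f_0$, then $\omega(a)\to0$ and the right-hand side is $o(1)$. If $a$ is one of the $q$ solutions of $\omega(a)=W+1/R$, it equals $-\log(2WR+1)$. We let $j$ be the number of zeros of $g$ of the last kind.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key} (ii)]
Set
\[u_k:=\log|g(z_k)|-\frac{\theta|z_k|^2}2,\qquad v_k:=\log|h(z_k)|-\frac{(1-\theta)|z_k|^2}2.\]
By \eqref{e:points}, $\Lambda(|z|^2/2)=-q\log R+o(1)$. Lemma \ref{l:integer} thus gives
\[\sum_{k=0}^{2q-1}(-1)^ku_k=(q\theta-j)\log R+O(1).\]
The modulus of the left-hand side is at most $q(\max_ku_k-\min_ku_k)$, while $|q\theta-j|\ge2qs_0(\theta)$. Consequently,
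\[\max_ku_k-\min_ku_k\ge2s_0(\theta)\log R-C.\]
By Lemma \ref{l:size} (d), applied at a point where $u_k$ is smallest,
\[\min_ku_k+\max_kv_k\ge-\eta\log R-C.\]
Adding the two inequalities, we get $\max_ku_k+\max_kv_k\ge(2s_0(\theta)-\eta)\log R-C$. Since $1+|z_k|\le CR$, the claim follows.
\end{proof}

\section{The proof of Theorem \ref{t:split}}\label{s:split}

We first select a proportion $\theta$ of a finite set of points so that the error is bounded on all smooth bumps, at all scales simultaneously. The proof uses the iterated rounding method of Beck and Fiala \cite{BF81}. The idea of matching low-order moments on small cells comes from the approximation of subharmonic functions \cite{LM01,Yul85}.

\begin{lemma}\label{l:rounding}
Let $a_1,\dots,a_n\in\C$ and $0<\theta<1$. There exists $x\in\{0,1\}^n$ such that
\[\Big|\sum_{i=1}^n(x_i-\theta)u(a_i)\Big|\le C\big(\norm{u}_\infty+r^3\norm{D^3u}_\infty\big)\]
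whenever $r>0$ and $u\in C^3(\C,\R)$ is supported in a closed disc of radius $r$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the partition of $\C$ into half-open dyadic squares of side $2^j$. Choose integers $j_0<j_1$ such that no square of $\mathcal D_{j_0}$ contains two distinct points $a_i$, and all the $a_i$ lie in four squares of $\mathcal D_{j_1}$. We construct $x^j\in[0,1]^n$, $j_0\le j\le j_1$, with the following property: for each $Q\in\mathcal D_j$, at most six of the coordinates $x^j_i$ with $a_i\in Q$ are fractional.

If a point occurs $m$ times among the $a_i$, we choose the corresponding coordinates of $x^{j_0}$ so that their sum is $m\theta$ and at most one of them is fractional. Then
\begin{equation}\label{e:start}
\sum_i(x^{j_0}_i-\theta)u(a_i)=0\qquad\text{for every }u.
\end{equation}
Suppose $x^{j-1}$ has been defined. For $Q\in\mathcal D_j$, let $I_Q$ be the set of indices $i$ such that $a_i\in Q$ and $x^{j-1}_i$ is fractional. Then $|I_Q|\le24$. The real polynomials of degree at most two on $\R^2$ form a space of dimension six. By Lemma \ref{l:extreme}, we can therefore choose $x^j_i\in[0,1]$ for $i\in I_Q$, at most six of them fractional, so that
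\begin{equation}\label{e:moments}
\sum_{i\in I_Q}(x^j_i-x^{j-1}_i)P(a_i)=0\qquad\text{for every such polynomial }P.
\end{equation}
The coordinates which are already integers are left unchanged. We obtain $x$ from $x^{j_1}$ by rounding its at most $24$ fractional coordinates arbitrarily.

Now let $u$ be supported in a closed disc $D$ of radius $r$, where $2^l\le r<2^{l+1}$, and set $J:=\min\{\max\{l,j_0\},j_1\}$. The vectors $x$ and $x^J$ differ only at fractional coordinates of $x^J$. At most $150$ of these have $a_i\in D$. Indeed, if $J\ge l$, then $D$ meets at most $25$ squares of $\mathcal D_J$, and otherwise $J=j_1$. Thus
\begin{equation}\label{e:large}
\Big|\sum_i(x_i-x^J_i)u(a_i)\Big|\le150\norm{u}_\infty.
\end{equation}
If $j_0<j\le J$, then $2^j\le r$, and $D$ meets at most $16r^24^{-j}$ squares of $\mathcal D_j$. On each of them, $u$ differs from its second-order Taylor polynomial at the centre by at most $C8^j\norm{D^3u}_\infty$. By \eqref{e:moments} and the bound $|I_Q|\le24$,
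\[\Big|\sum_i(x^j_i-x^{j-1}_i)u(a_i)\Big|\le Cr^22^j\norm{D^3u}_\infty.\]
We sum over $j_0<j\le J$ and combine the result with \eqref{e:start} and \eqref{e:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
The case $f=0$ is trivial. Suppose first that $f\ne0$ is a polynomial with zeros $a_1,\dots,a_n$. Let $x$ be given by Lemma \ref{l:rounding}, and set $\nu:=\sum_i(x_i-\theta)\delta_{a_i}$.

Denote $\chi_r:=r^{-2}\chi(\cdot/r)$ and $\ell_r:=\chi_r*\log|\cdot|$. Then $\ell_r(z)=\log r+\ell_1(z/r)$, and $\ell_r(z)=\log|z|$ for $|z|\ge r$. In particular, $|\nabla\ell_r|\le C/r$. The function $H:=\ell_1-\ell_2$ is smooth and supported in the disc $|z|\le2$, and $\ell_{2^j}-\ell_{2^{j+1}}=H(\cdot/2^j)$. We apply Lemma \ref{l:rounding} to translates and dilates of $H$ and of its first derivatives. This shows that the functions $V_j:=H(\cdot/2^j)*\nu$ satisfy
\[|V_j|\le C,\qquad|\nabla V_j|\le C2^{-j},\]
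where $C$ depends only on $\chi$. For every $J\in\N$ we have
\[V:=\ell_1*\nu=\sum_{j=0}^{J-1}V_j+\ell_{2^J}*\nu,\]
and the gradient of the last term tends uniformly to zero as $J\to\infty$. Hence
\[|V(z)-V(0)|\le C\sum_{j=0}^\infty\min\{1,2^{-j}|z|\}\le A\log(2+|z|).\]

Let $g(z):=\lambda\prod_i(z-a_i)^{x_i}$ and $h:=f/g$, where $\lambda>0$ is chosen so that
\[\chi*\log|g|=\theta\,\chi*\log|f|+V-V(0).\]
Then $\chi*\log|h|=(1-\theta)\chi*\log|f|-V+V(0)$. By subharmonicity, $\log|g|\le\chi*\log|g|$ and $\log|h|\le\chi*\log|h|$, which gives the required bounds.

For a general $f\ne0$, we factorise the non-zero Taylor polynomials $f_n=g_nh_n$ in this way. The functions $Mf_n$ are locally uniformly bounded, so that $g_n\to g$ and $h_n\to h$ locally uniformly along a subsequence. Then $f=gh$. By Fatou's lemma, $\limsup_nMf_n\le Mf$, and so the bounds pass to the limit.

Finally, $\chi*|z|^2=|z|^2+C$. Thus $Mf(z)\le Ce^{(\alpha+\beta)|z|^2/2}$ when $f\in F^\infty_{\alpha+\beta}$, and the last claim follows by choosing $\theta=\alpha/(\alpha+\beta)$.
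\end{proof}

\section{The factorisation problem with other weights}\label{s:weights}

\subsection{The proof of Theorem \ref{t:weights}}
We adapt the proof of the nonlinear open mapping principle of Guerra, Koch and Lindberg \cite{GKL23}. In their argument, translation invariance moves an interior point of the image of a ball to the origin. Here the rescalings $T_n$ play that role, and they lead to a Fock space in the limit.

\begin{proof}[Proof of Theorem \ref{t:weights}]
After multiplying all the $\rho_n$ by a constant, we may write
\[B(z)=\frac{|z|^2}2+\re(\mu z^2),\qquad|\mu|<\frac12.\]
By Lemma \ref{l:closed}, it suffices to reach a contradiction from the hypothesis that $\mathcal K_L(A^{p_1}_{\theta\varphi},A^{p_2}_{(1-\theta)\varphi})$ contains a ball $\{f+u\colon\norm{u}_{A^p_\varphi}<\epsilon\}$ of $A^p_\varphi(\Omega)$.

We first show that every polynomial $F$ with $\norm{F}_{A^p_B(\C)}<\epsilon$ satisfies
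\begin{equation}\label{e:limit}
F\in\mathcal K_L\big(A^{p_1}_{\theta B}(\C),A^{p_2}_{(1-\theta)B}(\C)\big).
\end{equation}
Set $u_n:=\rho_n^{-2/p}(F\circ T_n^{-1})E_n$. By Assumption \ref{a:peaks} and dominated convergence,
\[\norm{u_n}^p_{A^p_\varphi}=\int_{T_n^{-1}(\Omega)}|F|^pP_n^p\longrightarrow\norm{F}^p_{A^p_B}.\]
For large $n$ we can thus write $f+u_n=g_nh_n$, where $\norm{g_n}_{A^{p_1}_{\theta\varphi}}\le L$ and $\norm{h_n}_{A^{p_2}_{(1-\theta)\varphi}}\le1$.

By (i) and (ii), there are discs $D_n$ centred at the origin, with radii tending to infinity, on which $E_n\circ T_n$ is defined and has no zeros. We write $E_n\circ T_n=e^{\psi_n}$ with $\psi_n$ holomorphic on $D_n$, and set
\[G_n:=\rho_n^{2/p_1}(g_n\circ T_n)e^{-\theta\psi_n},\qquad H_n:=\rho_n^{2/p_2}(h_n\circ T_n)e^{-(1-\theta)\psi_n}.\]
A change of variables gives $\norm{G_nP_n^\theta}_{L^{p_1}(D_n)}\le L$ and $\norm{H_nP_n^{1-\theta}}_{L^{p_2}(D_n)}\le1$. By (ii), Montel's theorem and Fatou's lemma, along a subsequence $G_n$ and $H_n$ converge locally uniformly to entire functions $G$ and $H$ with $\norm{G}_{A^{p_1}_{\theta B}}\le L$ and $\norm{H}_{A^{p_2}_{(1-\theta)B}}\le1$. Since $1/p=1/p_1+1/p_2$, we have
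\[G_nH_n-F=\rho_n^{2/p}(f\circ T_n)e^{-\psi_n}.\]
For every compact $K\subset\C$ it follows from (i) that
\[\norm{(G_nH_n-F)P_n}_{L^p(K)}=\norm{fe^{-\varphi}}_{L^p(T_n(K))}\longrightarrow0.\]
Hence $F=GH$, which proves \eqref{e:limit}.

Let $X$ be the closure of the polynomials in $A^p_B(\C)$. By Lemma \ref{l:closed}, \eqref{e:limit} holds for all $F\in X$ of norm less than $\epsilon$. We claim that $Fe^{t\mu z^2}\in X$ for every polynomial $F$ and every $t\in[0,1]$. Fix $\delta_0>0$ with $\delta_0|\mu|<1/2-|\mu|$, suppose that the claim holds for $t$, and let $0\le\delta\le\delta_0$. The Taylor polynomials of $e^{\delta\mu z^2}$ are bounded in modulus by $e^{\delta_0|\mu||z|^2}$, and
\[|e^{t\mu z^2}|e^{-B(z)}\le e^{-(1/2-|\mu|)|z|^2}.\]
By dominated convergence, the claim holds for $t+\delta$. Starting from $t=0$, we reach $t=1$ in finitely many steps.

Now let $F$ be a polynomial with $\norm{F}_{F^p_1}<\epsilon$. Then $Fe^{\mu z^2}$ is an element of $X$ of norm less than $\epsilon$, and so it has a factorisation as in \eqref{e:limit}. Dividing the factors by $e^{\theta\mu z^2}$ and $e^{(1-\theta)\mu z^2}$, we get
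\[F\in\mathcal K_L(F^{p_1}_\theta,F^{p_2}_{1-\theta}).\]
We apply this to the polynomials $F_R$ of Proposition \ref{p:key}, where $\eta=s_0(\theta)$ and $f_0$ is a non-zero constant with $\norm{f_0}_{F^p_1}<\epsilon$. By \eqref{e:pointwise}, for large $R$ we have $F_R=gh$ with $\norm{g}_{G^0_\theta}\norm{h}_{G^0_{1-\theta}}\le CL$. This contradicts Proposition \ref{p:key} (ii) with $s=0$.
\end{proof}

\subsection{Specific weights}
It remains to verify Assumption \ref{a:peaks} for the weights of Corollary \ref{c:weights}.

\begin{example}\label{ex:plane}
Let $\Omega=\C$ and $\varphi(z)=a|z|^m$, where $a,m>0$. After a dilation, $a=1$. Fix a small $0<\epsilon<\min\{1,m\}$ and set
\[k:=m(1+\epsilon),\qquad\Psi(\zeta):=|\zeta|^m-k\log|\zeta+\epsilon|.\]
Then $\Psi(\zeta)\ge\Psi(|\zeta|)$, with equality only when $\zeta\ge0$. For $t>0$, the derivative $\Psi'(t)$ is a positive multiple of $y(t)-y(1)$, where $y(t):=t^m+\epsilon t^{m-1}$. The function $y$ is either increasing, or first decreasing and then increasing, and $y'(1)>0$. Hence the minimum of $\Psi$ on $[0,\infty)$ can only be attained at $0$ or $1$. For small $\epsilon$ we have $\Psi(0)=k\log(1/\epsilon)>1>\Psi(1)$, so that $1$ is the only minimum point of $\Psi$ in $\C$.

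At this point the second radial derivative of $\Psi$ is positive, the second angular derivative equals $k\epsilon/(1+\epsilon)^2$, and the mixed derivative vanishes by symmetry. Thus $\Psi(1+z)-\Psi(1)=B(z)+O(|z|^3)$ with $B$ positive definite. Taking the growth at infinity into account, we get
\[\Psi(1+z)-\Psi(1)\ge c\min\{|z|^2,|z|^b\},\qquad b:=\min\{m,2\}.\]
For integers $n\ge k$ we set
\[\lambda_n:=\frac nk,\quad a_n:=\lambda_n^{1/m},\quad\rho_n:=\frac{a_n}{\sqrt{\lambda_n}},\quad E_n(z):=e^{\lambda_n\Psi(1)}\Big(\frac z{a_n}+\epsilon\Big)^n.\]
Condition (i) holds since $a_n\to\infty$ and $\rho_n/a_n\to0$. Furthermore,
\[-\log P_n(z)=\lambda_n\big(\Psi(1+z/\sqrt{\lambda_n})-\Psi(1)\big).\]
This converges locally uniformly to $B(z)$ and is at least $c(|z|^b-1)$, which gives (ii) and (iii).
\end{example}

\begin{example}\label{ex:disc}
Let $\Omega=\D$ and $\varphi(z)=a(1-|z|^2)^{-\gamma}$, where $a,\gamma>0$. For $0<t<1$ we set
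\[\delta:=1-t^2,\qquad\rho:=\delta^{1+\gamma/2},\qquad E(z):=\exp\big(2a(1-tz)^{-\gamma}-a\delta^{-\gamma}\big)\]
and $T(z):=t+\rho z$. We let $t\to1$ along a sequence. Condition (i) holds since $\rho/\delta\to0$.

Denote $U:=\varphi-\log|E|$. If $\varphi(z)=\sum_jc_j|z|^{2j}$, then $U(z)=\sum_jc_j|z^j-t^j|^2$. Hence the second-order Taylor polynomial of $U$ at $t$ is
\[\partial\bar\partial\varphi(t)\,|z-t|^2=a\gamma(1+\gamma t^2)\delta^{-\gamma-2}|z-t|^2.\]
The third derivatives of $U$ are $O(\delta^{-\gamma-3})$ on the disc $|z-t|\le\delta/4$. Therefore $U(t+\rho z)\to a\gamma(1+\gamma)|z|^2$ locally uniformly, which is (ii).

To prove (iii), let $\sigma:=|z-t|/|1-tz|$, $X:=(1-|z|^2)^{-\gamma/2}$ and $Y:=\delta^{-\gamma/2}$. The identity $(1-\sigma^2)|1-tz|^2=\delta(1-|z|^2)$ gives
\[\frac{U(z)}a\ge X^2+Y^2-2(1-\sigma^2)^{\gamma/2}XY\ge Y^2\big(1-(1-\sigma^2)^\gamma\big)\ge\min\{1,\gamma\}\,\delta^{-\gamma}\sigma^2.\]
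Since $|1-tz|\le\delta+|z-t|$, we have $\sigma\ge\frac12\min\{1,|z-t|/\delta\}$. Consequently,
\[U(t+\rho z)\ge c\min\{\delta^{-\gamma},|z|^2\}\qquad\text{for }z\in T^{-1}(\D).\]
On this set $|z|\le2/\rho$, so that $|z|^b\le4\delta^{-\gamma}$ for $b:=2\gamma/(2+\gamma)$. Thus $U(t+\rho z)\ge c(|z|^b-1)$, and (iii) follows.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aza73} V.~S. Azarin, \emph{On the decomposition of an entire function of finite order into factors having given growth}, Math. USSR-Sb. \textbf{19} (1973).

\bibitem{BF81} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{CRW76} R.~R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{Gow83} M.~S. Gowda, \emph{Nonfactorization theorems in weighted Bergman and Hardy spaces on the unit ball of $\C^n$ $(n>1)$}, Trans. Amer. Math. Soc. \textbf{277} (1983), 203--212.

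\bibitem{GKL23} A. Guerra, L. Koch and S. Lindberg, \emph{Nonlinear open mapping principles, with applications to the Jacobian equation and other scale-invariant PDEs}, Adv. Math. \textbf{415} (2023), 108869.

\bibitem{Hor77} C. Horowitz, \emph{Factorization theorems for functions in the Bergman spaces}, Duke Math. J. \textbf{44} (1977), 201--213.

\bibitem{JPR87} S. Janson, J. Peetre and R. Rochberg, \emph{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana \textbf{3} (1987), 61--138.

\bibitem{KR19} T. Korhonen and J. R\"atty\"a, \emph{Zero sequences, factorization and sampling measures for weighted Bergman spaces}, Math. Z. \textbf{291} (2019), 1145--1173.

\bibitem{LM01} Yu. Lyubarskii and E. Malinnikova, \emph{On approximation of subharmonic functions}, J. Anal. Math. \textbf{83} (2001), 121--149.

\bibitem{PR14} J.~\'A. Pel\'aez and J. R\"atty\"a, \emph{Weighted Bergman spaces induced by rapidly increasing weights}, Mem. Amer. Math. Soc. \textbf{227} (2014), no.~1066.

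\bibitem{Yul85} R.~S. Yulmukhametov, \emph{Approximation of subharmonic functions}, Anal. Math. \textbf{11} (1985), 257--282.

\bibitem{Yul99} R.~S. Yulmukhametov, \emph{Solution of the Ehrenpreis factorization problem}, Sb. Math. \textbf{190} (1999), 597--629.

\bibitem{Zhu12} K. Zhu, \emph{Analysis on Fock spaces}, Graduate Texts in Mathematics, vol.~263, Springer, New York, 2012.

\end{thebibliography}

\end{document}
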